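\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\Hhat}{\widehat{\mathbb H}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\qq}{\mathfrak q}
\newcommand{\Mr}{\mathcal M_r}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}

\title[A Sharp Defect Relation]{A Sharp Defect Relation for Quaternionic Slice Regular Functions}
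\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By the four-point Picard theorem, the largest number of points of a finite set $A\subset\HH\cup\{\infty\}$ that a nonconstant meromorphic slice function can omit is the largest number $s$ of points of $A$ on a $2$-sphere. We prove the corresponding Second Main Theorem: if $s\ge16$ and no circle contains more than $s/2$ points of $A$, the Nevanlinna defects of the points of $A$ sum to at most $s$. No growth or nondegeneracy condition is imposed on the function. The bound is attained for every such $A$, and the threshold $s/2$ is optimal. Beyond the threshold the defect sum can exceed the Picard bound. In particular, for targets with no five on a $2$-sphere the expected bound $4$ is false: the sum can reach $5$, and it never exceeds $6$. The proof combines Cartan's theorem in high degree with the real structure of the quadratic lift of the stem, and uses in one case the Second Main Theorem for surfaces of Guo--Hou--Xie.
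\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

In one complex variable the number $2$ bounds both the number of omitted values and the sum of all defects. For slice regular functions the first of these two bounds is now known exactly.

\begin{theorem}[Bisi--Winkelmann \cite{BW}, Ren--Zhao \cite{RZ}]\label{thm:picard}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every real affine $2$-plane in $\HH$ is omitted by some nonconstant entire slice regular function.
\item No nonconstant entire slice regular function omits four affinely independent values.
\end{enumerate}
\end{theorem}

Put $\Hhat=\HH\cup\{\infty\}=S^4$. Circles and $2$-spheres in $\Hhat$ are always round, and include extended lines and planes. For a finite set $A\subset\Hhat$ let
\[
s(A)=\max_{S\text{ a $2$-sphere}}|A\cap S|,\qquad
c(A)=\max_{C\text{ a circle}}|A\cap C|.
\]
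After a M\"obius transformation, Theorem~\ref{thm:picard} says that $s(A)$ is the largest number of points of $A$ omitted by a nonconstant meromorphic (that is, semiregular) slice function. We ask whether $s(A)$ also bounds the sum of the defects. The characteristic $T(r)$, the counting function $N(r,a)$ and the defect $\delta(a)=1-\limsup N(r,a)/T(r)$ are taken as in Hu--Luan \cite{HL}; they are recalled in Section~\ref{sec:stem}. Our main theorem requires no general position.

\begin{theorem}[Second Main Theorem]\label{thm:main}
Let $A\subset\Hhat$ be finite, let $s\ge\max\{s(A),16\}$, and put
\[
\kappa=s+\sum_{C}\Bigl(|A\cap C|-\frac s2\Bigr)^+,
\]
the sum being over all circles. For every nonconstant meromorphic slice function on $\HH$ and every $\varepsilon>0$,
\[
(|A|-\kappa-\varepsilon)\,T(r)\le\sum_{a\in A}N(r,a)
\]
outside a set of radii of finite measure. In particular $\sum_{a\in A}\delta(a)\le\kappa$.
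\end{theorem}

The circle term has no counterpart in Theorem~\ref{thm:picard}. The following function shows that it is necessary.

\begin{theorem}[An omitted line and a deficient sphere]\label{thm:example}
There is a nonconstant entire slice regular function which omits every real value and satisfies $\delta(a)\ge\frac12$ for every point $a$ of a $2$-sphere disjoint from $\RR\cup\{\infty\}$.
\end{theorem}

The two theorems locate the exact threshold at which the Picard bound ceases to bound the defects.

\begin{corollary}[Exact defect bounds]\label{cor:exact}
Let $s\ge16$ and $3\le c<s$ be integers. Consider finite sets with $s(A)=s$ and $c(A)=c$, and maximize $\sum_{a\in A}\delta(a)$ over all nonconstant meromorphic slice functions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $c\le s/2$, the maximum equals $s$ for every such $A$.
\item If $c>s/2$, the maximum equals $c+s/2>s$ for some such $A$.
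\end{enumerate}
\end{corollary}

Targets in general position have $s(A)=4$ and $c(A)=3$, so they lie beyond the threshold.

\begin{theorem}[General position]\label{thm:general}
If no five points of $A$ lie on a $2$-sphere, the conclusion of Theorem~\ref{thm:main} holds with $\kappa=6$. There are an entire slice regular function and seven such points whose defects sum to at least $5$.
\end{theorem}

Thus the literal quantitative form $\sum\delta(a)\le4$ of the four-point theorem is false. We do not determine the best constant in Theorem~\ref{thm:general}, which lies in $[5,6]$, and we do not claim that $16$ is optimal.

The closest earlier result is \cite[Theorem~5.2]{HL}. Hu and Luan apply Cartan's theorem to the quadratic lift of $f$, a curve in the four-dimensional complex quadric which is also the twistor transform of \cite{GSS}. If the lift spans a $\PP^d$, they obtain the constant $d+1\le6$, with truncated counting functions, under a general position hypothesis that depends on $f$. Our counting functions are not truncated, but our hypotheses concern $A$ alone. A positive counting estimate for four targets and a big Picard theorem are proved in \cite{BP}.

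Theorem~\ref{thm:main} does not follow from the theory of complex curves and divisors in subgeneral position \cite{ES,Nochka}. The method of Eremenko--Sodin gives the bound $2s(A)$, and for complex curves in the quadric this is optimal: a line joining two points, each on $s$ of the target hyperplanes, carries an entire curve omitting all $2s$ of them. The factor two is gained from the real symmetry of the stem.

The proof distinguishes cases according to the Zariski closure $V$ of the lift. The targets close to $f$ at a given point determine a flag of real subspaces. If $V$ spans $\PP^5$, Cartan's theorem suffices once the equation of the quadric is used to produce one more small linear form. If $V$ is a curve, conjugation halves the possible orders of contact. If $V$ is a quadric surface, we apply the recent preprint \cite{GHX}; this is its only use. The main case is that of a surface in a three-dimensional quadric. There we apply Cartan's theorem to forms of high degree, as in Corvaja--Zannier, Evertse--Ferretti and Ru \cite{CZ,EF,Ru09}, and bound the weight of the equation of $V$ by using that it is real. At most one conic escapes this bound. It is handled by adding a second inequality with a suitable coefficient, in the spirit of Nochka's weights.

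Section~\ref{sec:stem} introduces the lift, and Section~\ref{sec:flags} the flags. Section~\ref{sec:low} treats curves and quadric surfaces, and Section~\ref{sec:three} the three-dimensional quadric. Section~\ref{sec:example} constructs the function of Theorem~\ref{thm:example}. The proofs are completed in Section~\ref{sec:proof}. Appendix~\ref{app:external} states the quoted results.

\section{Stem functions and the quadratic lift}
\label{sec:stem}

\subsection{The lift}

A meromorphic slice function $f$ on $\HH$ is induced by a stem $F$ with values in $\HH\otimes_\RR\CC$, whose four components are meromorphic on $\CC$ and real on $\RR$; see \cite[Lemma~2.3]{HL}. Let $\langle\cdot,\cdot\rangle$ be the complex bilinear extension of the Euclidean product. Away from the poles, $f$ takes the value $a\in\HH$ on the conjugacy sphere of $z$ exactly when
\[
Q_a(z)=\langle F(z)-a,F(z)-a\rangle
\]
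vanishes \cite[Proposition~2.2]{BW}.

Give $E=\RR\oplus\HH\oplus\RR$ the form
\[
\qq(X_0,X,X_\infty)=\langle X,X\rangle-X_0X_\infty
\]
of signature $(5,1)$. Its null lines are spanned by the vectors $\hat a=(1,a,|a|^2)$ and $\widehat\infty=(0,0,1)$. If the vectors $\hat a$ of a set of points lie in a subspace of dimension $4$, the points lie on a $2$-sphere. In dimension $3$ they lie on a circle, and in dimension $2$ there are at most two of them. The linear forms
\[
\ell_a=X_\infty-2\langle X,a\rangle+|a|^2X_0,\qquad \ell_\infty=X_0
\]
are $-2$ times the scalar products with $\hat a$ and $\widehat\infty$.

Choose an entire function $h$, real on $\RR$, such that the components of
\[
\Phi=h\cdot(1,F,\langle F,F\rangle):\CC\to E_\CC
\]
are entire without common zero. Then $\qq(\Phi)=0$, $\Phi(\RR)\subset E$, and $\ell_a(\Phi)=hQ_a$. From now on $f$ is nonconstant. Then no $\ell_a(\Phi)$ vanishes identically, because $Q_a=|f-a|^2$ on $\RR$. Conversely, every nonconstant real entire curve in the quadric $\{\qq=0\}$ is the lift of such an $f$. Hence the isometries of $E$, which induce the M\"obius transformations of $\Hhat$, act on functions and targets together.

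\subsection{Nevanlinna functions}

Let $\Mr$ denote the mean over $|z|=r$, and put
\[
\lambda_a=\log\frac{\|\ell_a\|\,\|\Phi\|}{|\ell_a(\Phi)|}\ge0,\qquad T(r)=\Mr\log\|\Phi\|.
\]
Let $N(r,a)$ be the integrated counting function of the zeros of $\ell_a(\Phi)$. We call $a$ omitted if there are no such zeros. Jensen's formula gives
\begin{equation}\label{eq:fmt}
\Mr\lambda_a+N(r,a)=T(r)+O(1).
\end{equation}
Up to bounded terms, $T$ and $N$ are twice the functions of \cite{HL}, so the defects are the same.

\begin{notation}
For a function $\varphi$ on $\CC$ and a number $c$, write $\varphi\preceq c$ if, for every $\varepsilon>0$, one has $\Mr\varphi\le(c+\varepsilon)T(r)$ outside a set of radii of finite measure.
\end{notation}

Such relations can be added. Bounded terms do not affect them, since $T(r)\to\infty$. By \eqref{eq:fmt}, $\lambda_a\preceq1$, and Theorem~\ref{thm:main} is equivalent to $\sum_{a\in A}\lambda_a\preceq\kappa$.

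Let $V$ be the Zariski closure of the curve $[\Phi]$. It is irreducible and invariant under conjugation.

\begin{lemma}[Cartan's inequality on $V$]\label{lem:cartan}
Let $L$ be an $n$-dimensional space of forms of degree $k$ on $V$, where $n\ge2$. For any finite list of bases $\mathcal B$ of $L$,
\[
\max_{\mathcal B}\sum_{G\in\mathcal B}\log\frac{\|\Phi\|^k}{|G(\Phi)|}\preceq nk .
\]
\end{lemma}

\begin{proof}
Evaluate a basis of $L$ on $\Phi$ and write the result as $\chi g$, with $\chi$ entire and $g$ a reduced representation of a linearly nondegenerate curve in $\PP^{n-1}$. Since $\Mr\log|\chi|\ge-O(1)$, we have $T_g\le kT+O(1)$. By (E1) in Appendix~\ref{app:external}, the mean of the left side is at most
\[
(n+\varepsilon)T_g+n(kT-T_g)+O(1)\le(n+\varepsilon)kT+O(1).\qedhere
\]
\end{proof}

\section{Flags of targets}
\label{sec:flags}

Let $W\subset E$ be the span of $\Phi(\RR)$, and write $\dim W=d+1$. It contains infinitely many null lines. Hence $W$ is Lorentzian, $W^\perp$ is positive definite, and $2\le d\le5$. The variety $V$ spans $\PP(W_\CC)$ and lies in the smooth quadric $\{\qq=0\}$ of this space.

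We identify $W$ with its dual by means of $\qq$, and let $a'\in W$ be the restriction of $\ell_a$. It is a multiple of the orthogonal projection of $\hat a$, so $a'\ne0$ and $\qq(a')\le0$. Two independent vectors with $\qq\le0$ span a Lorentzian plane. Therefore
\begin{equation}\label{eq:definite}
U^\perp\subset W\text{ is positive definite if $U$ contains two independent }a'.
\end{equation}
We say that the target $a$ \emph{belongs to} a subspace $U\subset W$ if $a'\in U$.

\begin{lemma}[Targets in a subspace]\label{lem:subspace}
The targets belonging to $U$ lie on a $2$-sphere if $\dim U\le d-1$, and on a circle if $\dim U\le d-2$. There are at most two of them if $\dim U\le d-3$.
\end{lemma}

\begin{proof}
Their vectors $\hat a$ lie in $U\oplus W^\perp$, of dimension $\dim U+5-d$.
\end{proof}

Let $A$ be a finite set with weights $w_a\ge0$. For a set of targets $X$, write $w(X)$ for its total weight, and for a subspace $U$ write $w(U)$ for the weight of the targets belonging to it. Adding points of weight zero if necessary, we assume that $A$ lies on no $2$-sphere. Then the $a'$ span a space of dimension at least $d$.

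Assume $d\ge3$ for the rest of this section. Fix $z$ outside the zeros of the $\ell_a(\Phi)$. Starting from $U_0=0$, choose for $j=1,\dots,d$ a target $b_j\in A$ not belonging to $U_{j-1}$ for which $\lambda_{b_j}(z)$ is largest, breaking ties by a fixed order. Put
\[
x_j=b_j',\qquad U_j=\operatorname{span}(x_1,\dots,x_j),\qquad \lambda_j=\lambda_{b_j}(z).
\]
Only finitely many flags occur, so all constants below are independent of $z$. By \eqref{eq:definite}, the forms $x_1,\dots,x_d$ have no common zero on the quadric. Hence $\lambda_d=O(1)$. Define nonnegative functions
\[
\alpha=\lambda_1-\lambda_{d-2},\qquad \beta=\lambda_{d-2}-\lambda_{d-1},\qquad \gamma=\lambda_{d-1}.
\]
A target not belonging to $U_{j-1}$ has $\lambda_a\le\lambda_j$. Consequently
\begin{equation}\label{eq:layers}
\sum_{a\in A}w_a\lambda_a\le w(U_{d-3})\,\alpha+w(U_{d-2})\,\beta+w(U_{d-1})\,\gamma+O(1).
\end{equation}

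The plane $U_{d-1}^\perp$ is positive definite. So there are complex conjugate linear forms $\xi,\eta$, spanning its complexification, such that
\begin{equation}\label{eq:normal}
\qq=\xi\eta+\qq'(x_1,\dots,x_{d-1})
\end{equation}
with $\qq'$ a real quadratic form. We label them so that $|\eta(\Phi(z))|\le|\xi(\Phi(z))|$.

\begin{lemma}[The additional small form]\label{lem:linear}
One has $|\eta(\Phi)|=O(e^{-2\gamma}\|\Phi\|)$, and
\begin{equation}\label{eq:linear}
\alpha+(d-2)\beta+(d+1)\gamma\ \le\ \lambda_1+\dots+\lambda_{d-1}+2\gamma\ \preceq\ d+1 .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is trivial where $\gamma$ is bounded. Where $\gamma$ is large, the $x_j(\Phi)$ with $j<d$ are $O(e^{-\gamma}\|\Phi\|)$, so $|\xi(\Phi)|$ is comparable to $\|\Phi\|$. The assertion then follows from $\qq(\Phi)=0$. For \eqref{eq:linear}, apply Lemma~\ref{lem:cartan} to the bases $(x_1,\dots,x_{d-1},\xi,\eta)$.
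\end{proof}

\section{Curves and quadric surfaces}
\label{sec:low}

\begin{proposition}\label{prop:low}
Assume that $w(S)\le1$ for every $2$-sphere $S$ and $w(C)\le\frac12$ for every circle $C$. If $\dim V=1$ or $d\le3$, then $\sum w_a\lambda_a\preceq1$.
\end{proposition}

\begin{proof}
At a real point of the quadric at most one $\ell_a$ vanishes, because orthogonal null vectors of $E$ are proportional. If $\ell_a$ vanishes at a nonreal point $p$, then $\hat a$ is orthogonal to both $p$ and $\bar p$. So all such $a$ lie on one $2$-sphere.

\emph{Curves.} Let $V$ be a curve of degree $e$, and lift $[\Phi]$ to its normalization $\widetilde V$. Let $\mu_P\ge0$ be the logarithmic proximity of the lift to $P\in\widetilde V$. Then
\[
\sum_aw_a\lambda_a=\sum_Pn_P\mu_P+O(1),\qquad n_P=\sum_aw_a\ord_P\ell_a .
\]
If $P$ lies over a real point, only one target contributes, and $n_P\le e/2$. Otherwise $P\ne\overline P$, and the real form $\ell_a$ has the same order at both points. This order is therefore at most $e/2$. The contributing targets have total weight at most $1$, so again $n_P\le e/2$. By (E2), any finite sum of distinct $\mu_P$ is $\preceq2/e$, and the claim follows.

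\emph{The quadric surface.} In the remaining case $d=3$ and $V$ is the whole quadric in $\PP(W_\CC)$. Each curve $H_a=V\cap\{\ell_a=0\}$ is a smooth conic or two lines crossing at a real point. By \eqref{eq:definite}, two distinct curves $H_a$ meet in exactly two nonreal points, hence transversally.

Put $\Delta=2\sum w_aH_a$. By Lemma~\ref{lem:subspace}, the targets giving the same curve lie on a circle, so every component of $\Delta$ has coefficient at most $1$. At a nonreal point $\Delta$ has multiplicity at most $2$. Let $\pi:Y\to V$ be the blow-up of all points where distinct $H_a$ meet, with exceptional divisor $\mathcal E$. The reduced total transform $D$ of $\bigcup H_a$ has simple normal crossings, and
\[
\pi^*\Delta\le D+\mathcal E,\qquad K_Y=\pi^*\mathcal O(-2)+\mathcal E .
\]
The lifted curve is Zariski dense in $Y$. Its characteristic for an ample bundle is $O(T)$, because $\pi^*\mathcal O(1)$ is big. By (E3) and the First Main Theorem, its proximity functions satisfy
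\[
m_D(r)\le2T(r)-T_{\mathcal E}(r)+o(T(r)),\qquad m_{\mathcal E}(r)\le T_{\mathcal E}(r)+O(1)
\]
outside a set of finite measure. Adding gives $2\sum w_a\lambda_a\preceq2$.
\end{proof}

\section{The three-dimensional quadric and its real surfaces}
\label{sec:three}

In this section $d=4$ and $\dim V\ge2$. Thus
\[
\lambda_1=\alpha+\beta+\gamma,\qquad\lambda_2=\beta+\gamma,\qquad\lambda_3=\gamma .
\]
Put
\[
\Lambda=\lambda_1+\lambda_2+2\lambda_3=\alpha+2\beta+4\gamma .
\]
Let $R=\bigoplus R_k$ be the homogeneous coordinate ring of the quadric in $\PP(W_\CC)$. It is factorial by (E4). So either $V$ is the whole quadric, or its ideal is generated by a prime $P\in R_e$. In the second case $e\ge2$, and since $V$ is real we may take $P$ real.

\subsection{Weighted monomials}

By \eqref{eq:definite}, applied to $U_2$, the coefficient of $x_3^2$ in \eqref{eq:normal} is nonzero. Hence, in $R$,
\begin{equation}\label{eq:reduce}
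x_3^2=c\,\xi\eta+x_1L_1+x_2L_2,\qquad c\ne0,\quad L_1,L_2\in U_3 .
\end{equation}
A basis of $R_k$ is given by the monomials $x_1^ix_2^jx_3^{\epsilon}\eta^b\xi^{b'}$ of degree $k$ with $\epsilon\in\{0,1\}$. We give such a monomial the \emph{index} $(i,j,l)$, where $l=\epsilon+2b$, and the \emph{weight} $i\lambda_1+j\lambda_2+l\lambda_3$. The indices run once through
\[
\Gamma_k=\{(i,j,l)\in\ZZ_{\ge0}^3:\ i+j+l/2\le k\}.
\]
By Lemma~\ref{lem:linear}, a basis monomial $G$ of weight $t$ satisfies
\begin{equation}\label{eq:size}
\log\bigl(\|\Phi\|^k/|G(\Phi)|\bigr)\ge t-O_k(1).
\end{equation}

Order the indices first by weight, then by $i+j$, then by $i$, then by $l$. For a nonzero form $G$, let $\ini(G)$ be the least index occurring in it, and $v(G)$ the weight of that index. These depend on $z$. In \eqref{eq:reduce} the terms involving $x_1$ or $x_2$ come later than $\xi\eta$. Therefore
\[
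\ini(GG')=\ini(G)+\ini(G'),\qquad v(GG')=v(G)+v(G').
\]

\begin{lemma}[High-degree inequality]\label{lem:high}
If $V$ is the whole quadric, then $\Lambda\preceq4$. If $V$ is a surface, then
\begin{equation}\label{eq:surface}
\Lambda-\frac{v(P)}e\preceq3 .
\end{equation}
\end{lemma}

\begin{proof}
The simplex $i+j+l/2\le1$ in the positive octant has volume $\frac13$ and barycenter $(\frac14,\frac14,\frac12)$. Hence $|\Gamma_k|$ and the sum of the elements of $\Gamma_k$ are polynomials in $k$, with leading terms $k^3/3$ and $(k^4/12)(1,1,2)$. The mean weight of the basis of $R_k$ is thus $k\Lambda/4+O(\lambda_1)$.

If $V$ is a surface, the least indices of the nonzero elements of $PR_{k-e}$ form the set $\ini(P)+\Gamma_{k-e}$. The monomials with the other indices are a basis of $R_k/PR_{k-e}$. Their number is $ek^2+O(k)$, and their total weight is
\[
\frac{ek^3}3\Lambda-\frac{k^3}3v(P)+O(k^2\lambda_1).
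\]
Their mean weight is thus $\frac k3(\Lambda-v(P)/e)+O(\lambda_1)$.

For fixed $k$ only finitely many bases occur. Lemma~\ref{lem:cartan} and \eqref{eq:size} show that the mean weight is $\preceq k$. Since $\lambda_1\preceq|A|$, we conclude by dividing by $k$ and letting $k\to\infty$.
\end{proof}

\subsection{The weight of a real equation}

Assume now that $V$ is a surface. A Lorentzian plane $U\subset W$ generates a prime ideal $I_U\subset R$, the ideal of a smooth conic. Let $m(U)$ be the largest $m$ with $P\in I_U^m$. For $U=U_2$ it is the least value of $i+j$ among the indices of $P$.

\begin{lemma}[Reality bound]\label{lem:reality}
For a nonzero form $G$, let $u(G)$ be the minimum of $i\alpha+(i+j)\beta$ over its indices. Then $u(G)\le v(G)$, and
\[
v(P)\le u(P)+e\gamma\le m(U_2)(\alpha+\beta)+e\gamma .
\]
\end{lemma}

\begin{proof}
The weight of $(i,j,l)$ is $i\alpha+(i+j)\beta+(i+j+l)\gamma$, which gives $u\le v$. Conjugation exchanges $\xi$ and $\eta$. So if $(i,j,l)$ occurs in the real form $P$, then $(i,j,2(e-i-j)-l)$ occurs too. Thus every pair $(i,j)$ which occurs does so with some $l\le e-i-j$.
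\end{proof}

Together with \eqref{eq:surface}, this is enough when $m(U_2)\le e/2$ for all flags. The next lemma deals with the other possibility.

\begin{lemma}[A conic of large multiplicity]\label{lem:conic}
Let $U_*$ be a Lorentzian plane with $m_*=m(U_*)>e/2$. Suppose that $U_2\ne U_*$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $m(U_2)\le e-m_*$;
\item if $U_*\not\subset U_3$, then $v(P)\le(e-m_*)\lambda_1+\frac e2\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=m(U_2)$, and let $p$ be the point $x_1=x_2=x_3=\eta=0$. The real linear forms vanishing at $p$ are those in $U_3$. Every hyperplane section of the quadric has rank at least three, so every nonzero linear form is a prime of $R$. None of them divides $P$.

\emph{Case 1: $U_2\cap U_*$ is a line.} Write $U_2=\operatorname{span}(t,x)$ and $U_*=\operatorname{span}(t,y)$. In the domain $R'=R/(t)$, the elements $x$ and $y$ are nonassociated primes, and $P$ is nonzero and divisible by $x^m$ and by $y^{m_*}$. This gives (i).

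For (ii), define $v'$ on $R'$ in the same way as $v$, with the single variable $x$, of weight $\lambda_1$, in place of $x_1,x_2$. A basis monomial of $R$ maps to a scalar multiple of a basis monomial of $R'$ of at least the same weight. Hence $v(P)\le v'(P)$. Write $P=y^{m_*}P'$ in $R'$, with $P'$ real of degree $e-m_*$. Since $y(p)\ne0$, the form $y$ contains $\xi$, and $v'(y)=0$. The conjugation argument of Lemma~\ref{lem:reality} gives $v'(P')\le(e-m_*)\lambda_1$. This proves (ii).

\emph{Case 2: $U_2\cap U_*=0$.} Let $y_1,y_2$ be a basis of $(U_*)_\CC$. Let $\omega$ span the orthogonal complement of $U_2+U_*$, which is positive definite, and let $\iota$ be the reflection in $\omega$. Then $R=B\oplus\omega B$, where $B=\CC[x_1,x_2,y_1,y_2]$ is the ring of invariants of $\iota$. The nonzero form
\[
\mathcal N=P\cdot\iota P\in B
\]
has degree $2e$ and lies in both $(x_1,x_2)^{2m}B$ and $(y_1,y_2)^{2m_*}B$. This gives (i).

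For (ii), choose the basis so that $y_1(p)=0$ and $y_2(p)\ne0$. The prime $y_1$ divides neither $P$ nor $\iota P$. Therefore
\begin{equation}\label{eq:monomial}
\mathcal N\text{ contains a monomial }x_1^ix_2^jy_2^{2e-i-j}\text{ with }i+j\le2(e-m_*).
\end{equation}
The form $y_1$ is a combination of $x_1,x_2,x_3,\eta$.

Suppose first that the coefficient of $x_3$ is nonzero. Then $\ini(y_1)=(0,0,1)$ and $\ini(y_2)=(0,0,0)$. So the monomials of degree $2e$ in $x_1,x_2,y_1,y_2$ have distinct least indices, and \eqref{eq:monomial} gives $v(\mathcal N)\le2(e-m_*)\lambda_1$. The condition $u(G)\ge t$ means that $G$ lies in the ideal generated by the $x_1^ix_2^j$ with $i\alpha+(i+j)\beta\ge t$. These ideals are invariant under $\iota$. Hence $u(P)=u(\iota P)\le v(\iota P)$, and Lemma~\ref{lem:reality} yields
\[
2v(P)\le v(P)+v(\iota P)+e\gamma=v(\mathcal N)+e\gamma\le2(e-m_*)\lambda_1+e\gamma .
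\]

Suppose next that the coefficient of $x_3$ is zero. Then $\eta\in(U_2+U_*)_\CC$, and by conjugation the same holds for $\xi$. Thus $B=\CC[x_1,x_2,\eta,\xi]$ and $\omega\in U_3$. The reflection fixes $x_1,x_2,\eta,\xi$ and sends $x_3$ to $-x_3$ modulo $U_2$, so it preserves $v$. By \eqref{eq:monomial}, the form $\mathcal N$ has multiplicity at most $2(e-m_*)$ at the point $x_1=x_2=y_1=0$ of $\PP^3$, which is the point $x_1=x_2=\eta=0$. It therefore contains a basis monomial of degree at most $2(e-m_*)$ in $x_1,x_2,\eta$. Each of these three variables has weight at most $\lambda_1+\gamma$. Hence
\[
v(P)=\tfrac12v(\mathcal N)\le(e-m_*)(\lambda_1+\gamma)\le(e-m_*)\lambda_1+\tfrac e2\gamma .\qedhere
\]
\end{proof}

\begin{proposition}[Flag inequality]\label{prop:flag}
If $d=4$ and $\dim V\ge2$, then
\[
\tfrac18\alpha+\tfrac12\beta+\gamma\preceq1 .
\]
\end{proposition}

\begin{proof}
If $V$ is the whole quadric, this follows from $\Lambda\preceq4$. Let $V$ be a surface. If $m(U_2)\le e/2$ for every flag, then \eqref{eq:surface} and Lemma~\ref{lem:reality} give
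\begin{equation}\label{eq:stable}
\alpha+3\beta+6\gamma\preceq6,
\end{equation}
which suffices.

Otherwise let $U_*$ be the plane $U_2$ of a flag with $\theta=m(U_*)/e\in(\frac12,1]$. Apply Lemma~\ref{lem:cartan} to the two-dimensional space $(U_*)_\CC$. Put on the list the basis $(x_1,x_2)$ of every flag with $U_2=U_*$ and, for each of the finitely many points $p$, a basis with a member vanishing at $p$. The resulting maximum $\varphi$ satisfies $\varphi\preceq2$. A linear form vanishing at $p$ is $O(e^{-\gamma}\|\Phi\|)$ on $\Phi$. Using Lemmas~\ref{lem:reality} and~\ref{lem:conic}, we obtain the following bounds, up to $O(1)$:
\[
\begin{array}{l|l|l}
\text{flag}&\varphi\ \ge&v(P)/e\ \le\\ \hline
U_2=U_*&\alpha+2\beta+2\gamma&\theta(\alpha+\beta)+\gamma\\[2pt]
U_2\ne U_*\subset U_3&2\gamma&(1-\theta)(\alpha+\beta)+\gamma\\[2pt]
U_*\not\subset U_3&\gamma&(1-\theta)(\alpha+\beta)+(\frac32-\theta)\gamma
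\end{array}
\]
In each of the three rows,
\[
\Lambda-\frac{v(P)}e+\Bigl(\theta-\frac12\Bigr)\varphi\ \ge\ \frac12\alpha+(1+\theta)\beta+2(1+\theta)\gamma-O(1).
\]
By \eqref{eq:surface}, the left side is $\preceq3+(2\theta-1)=2(1+\theta)$. Divide by $2(1+\theta)$, which is at most $4$.
\end{proof}

\section{An omitted line and a deficient sphere}
\label{sec:example}

We prescribe the behavior of the stem in the upper half-plane and then correct it so that it becomes real on $\RR$. The correction solves a boundary problem of the kind used by Bishop to attach discs \cite{Bishop}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Identify $\CC^3$ with the complex span of $\mathbf i,\mathbf j,\mathbf k$, and write $\mathrm i$ for the scalar imaginary unit. The parabola
\[
Z(t)=(1-2t^2,\ 2t,\ -2\mathrm it^2)
\]
lies on $\{\langle X,X\rangle=1\}$. Put $p=Z(1)=(-1,2,-2\mathrm i)$ and $KX=p\times X$. The maps $e^{\sigma K}$ preserve $\langle\cdot,\cdot\rangle$ and fix $p$. So the entire map
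\[
\Psi(\sigma,\tau)=e^{\sigma K}Z(1-e^\tau)
\]
satisfies $\langle\Psi,\Psi\rangle=1$ and $\Psi(0,0)=(1,0,0)$. Its partial derivatives at the origin are $(0,-2\mathrm i,-2)$ and $(0,-2,0)$. Hence $\psi=(\Psi_2,\Psi_3)$ vanishes at the origin and has an invertible differential $L$ there.

Let $\mathcal H$ be the Sobolev space of functions $\RR\to\CC^2$ with one derivative in $L^2$. Let $\mathcal H_+$ be the subspace of functions whose Fourier transform is supported in $[0,\infty)$. These transforms are integrable, so the elements of $\mathcal H_+$ extend to bounded continuous functions on $\operatorname{Im}z\ge0$, holomorphic in the interior. Put $g(z)=(0,e^{-z^2})$. The scalar Sobolev space is a Banach algebra, so
\[
(\chi,\epsilon)\longmapsto\operatorname{Im}\psi(\chi+\epsilon g)
\]
is a smooth map from $\mathcal H_+\times\RR$ to the space of $\RR^2$-valued elements of $\mathcal H$. Its derivative in $\chi$ at the origin is $\chi\mapsto\operatorname{Im}(L\chi)$, which is an isomorphism, as one sees on Fourier transforms. By the implicit function theorem, for small $\epsilon>0$ there is a small $\chi\in\mathcal H_+$ for which $\psi(\chi+\epsilon g)$ is real on $\RR$.

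Put $F=\Psi(\chi+\epsilon g)$ on the closed upper half-plane. On $\RR$ its last two components are real and small, so the first is real as well. By reflection, $F$ extends to an entire stem with $\langle F,F\rangle=1$. Thus $\Phi=(1,F,1)$ and
\[
Q_a=1+|a|^2-2\langle F,a\rangle .
\]
For real $a$ this equals $1+a^2$, so every real value is omitted. The equation $1+|a|^2=2\langle p,a\rangle$ defines the $2$-sphere
\[
S=\{a\in\operatorname{span}_\RR(1,\mathbf i,\mathbf j):\ |a+\mathbf i-2\mathbf j|=2\},
\]
which does not meet $\RR\cup\{\infty\}$. For $a\in S$ we have $Q_a=-2\langle F-p,a\rangle$.

Let $k=\epsilon\operatorname{Re}e^{-z^2}$. In the upper half-plane $\sigma$ is bounded and $|e^\tau|$ is comparable to $e^k$. Hence $\log\|\Phi\|=2k^++O(1)$, and $F-p=O(e^k)$ where $k\le0$. In particular $F$ is nonconstant, and $\lambda_a\ge k^--O(1)$ for $a\in S$. By symmetry, the estimates for $\|\Phi\|$ and $\lambda_a$ also hold in the lower half-plane. Since $k$ is harmonic, $\Mr k^+=\Mr k^-+\epsilon$. Therefore $\Mr\lambda_a\ge\frac12T(r)-O(1)$, and $\delta(a)\ge\frac12$.
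\end{proof}

\begin{lemma}[Extremal configurations]\label{lem:configuration}
For integers $3\le c<s$ there is a set $A$ of $c+s$ points, with $s(A)=s$ and $c(A)=c$, such that every circle other than $\RR\cup\{\infty\}$ contains at most three of its points, and such that the function above has $\sum_{a\in A}\delta(a)\ge c+s/2$.
\end{lemma}

\begin{proof}
Take $c$ real points. Then choose $s$ points of $S$ successively. At each step avoid the circles through three earlier points, and the $2$-spheres other than $S$ determined by four earlier points not on a circle. Circles contained in $S$ and these other loci cover only finitely many circles and points of $S$, so the choice is possible.

A circle other than $\RR\cup\{\infty\}$ then contains at most three of the points. On a $2$-sphere other than $S$, all the points except the last one chosen lie on a circle, so there are at most $c+1\le s$ of them. The bound for the defects follows from Theorem~\ref{thm:example}.
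\end{proof}

\section{Proof of the defect relations}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $w$ be weights with $w(S)\le1$ on $2$-spheres, $w(C)\le\frac12$ on circles, and $w_a\le\frac1{16}$. We claim that
\begin{equation}\label{eq:weighted}
\sum_{a\in A}w_a\lambda_a\preceq1 .
\end{equation}
If $\dim V=1$ or $d\le3$, this is Proposition~\ref{prop:low}. Otherwise \eqref{eq:layers} and Lemma~\ref{lem:subspace} bound the left side by $\frac18\alpha+\frac12\beta+\gamma+O(1)$. This is $\preceq1$ by Proposition~\ref{prop:flag} if $d=4$, and by \eqref{eq:linear} if $d=5$.

Now give every point of $A$ the mass $1$. For each circle with $|A\cap C|>s/2$ in turn, lower the masses on it, if necessary, until their sum is $s/2$. The resulting masses $t_a\in[0,1]$ satisfy $\sum(1-t_a)\le\kappa-s$, and \eqref{eq:weighted} applies to $w_a=t_a/s$. Since $\lambda_a\preceq1$,
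\[
\sum_a\lambda_a=\sum_at_a\lambda_a+\sum_a(1-t_a)\lambda_a\preceq s+(\kappa-s)=\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The function $\tan q$ has the lift $(\cos^2z,\sin z\cos z,\sin^2z)$, on which $\ell_I=1$ for every imaginary unit $I$. So it omits a $2$-sphere. By a M\"obius transformation, any given $2$-sphere is omitted by some nonconstant function. Hence the sum $s(A)$ is attained for every $A$, and Theorem~\ref{thm:main} gives (i). For the set of Lemma~\ref{lem:configuration} with $c>s/2$ one has $\kappa=c+s/2$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The example is Lemma~\ref{lem:configuration} with $c=3$ and $s=4$. For the upper bound we may assume $|A|\ge7$. Then no four points of $A$ lie on a circle, and no auxiliary points are needed in Section~\ref{sec:flags}. If $\dim V=1$ or $d\le3$, apply Proposition~\ref{prop:low} with $w_a=\frac16$. If $d=5$, only $b_1,\dots,b_4$ belong to $U_4$, and \eqref{eq:linear} applies. So let $d=4$ and $\dim V\ge2$.

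Suppose that $a'$ and $b'$ are proportional for two distinct $a,b\in A$. Form the flags for $A\setminus\{b\}$. Applying Lemma~\ref{lem:subspace} to $U_j+\RR a'$ shows that at most $j$ points of $A\setminus\{b\}$ belong to $U_j$, for $j=1,2$. By \eqref{eq:layers} and \eqref{eq:linear}, the sum of the proximities of these targets is at most $\alpha+2\beta+4\gamma+O(1)\preceq5$. Adding $\lambda_b\preceq1$ gives the result.

If there is no such pair, \eqref{eq:layers} reduces the claim to
\[
\alpha+3\beta+4\gamma\preceq6 .
\]
This follows from $\Lambda\preceq4$ or from \eqref{eq:stable}, unless $V$ is a surface and there is a plane $U_*$ with $\theta=m(U_*)/e>\frac12$, as in Proposition~\ref{prop:flag}.

In that case the class of $P$ in $I_{U_*}^{\theta e}/I_{U_*}^{\theta e+1}$ is a nonzero binary form of degree $\theta e$ over the domain $R/I_{U_*}$. For $a\in A$ belonging to $U_*$, let $e\theta_a$ be the multiplicity of $a'$ as a factor of this form. Then $\sum\theta_a\le\theta$, and so
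\[
\sum_a\Bigl(\theta_a-\frac{2-\theta}3\Bigr)^+\le\theta-\frac{2-\theta}3\le2\theta-1 .
\]
Choose $c_a\ge\bigl(\theta_a-\frac{2-\theta}3\bigr)^+$ with $\sum c_a=2\theta-1$, and put $\varphi=\sum c_a\lambda_a\preceq2\theta-1$.

If $U_2=U_*$ and $b_1=a$, then $u(P)/e\le\theta_a\alpha+\theta\beta$. Hence
\[
v(P)/e\le\theta_a\alpha+\theta\beta+\gamma,\qquad \varphi\ge c_a\alpha+(2\theta-1)(\beta+\gamma)-O(1).
\]
If $U_2\ne U_*$, then $v(P)/e\le(1-\theta)(\alpha+\beta)+\gamma$ and $\varphi\ge0$. In both cases
\[
\Lambda-\frac{v(P)}e+\varphi\ge\frac{1+\theta}3(\alpha+3\beta+4\gamma)-O(1).
\]
The left side is $\preceq2(1+\theta)$, which proves the claim.
\end{proof}

\begin{remark}
The preprint \cite{GHX} enters only when $V$ is a quadric surface. In that case \eqref{eq:linear} gives $\frac14\beta+\gamma\preceq1$. So, independently of \cite{GHX}, Theorem~\ref{thm:main} holds with $s/4$ in place of $s/2$, and the exact bound $s$ holds whenever $c\le s/4$. Theorem~\ref{thm:example} does not use \cite{GHX} either.
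\end{remark}

\appendix
\section{External results}
\label{app:external}

Each inequality below holds outside a set of radii of finite measure.

\begin{enumerate}[label=\textup{(E\arabic*)}]
\item \textbf{General form of Cartan's theorem} \cite{Ru97,Vojta}. Let $g$ be a reduced representation of a linearly nondegenerate entire curve in $\PP^{n-1}$, and let $L_1,\dots,L_t$ be linear forms. For every $\varepsilon>0$,
\[
\Mr\max_J\sum_{j\in J}\log\frac{\|g\|}{|L_j(g)|}\le(n+\varepsilon)T_g(r),
\]
where $J$ runs over the index sets of linearly independent forms.

\item \textbf{Second Main Theorem on a curve} (see \cite{NW}). A compact Riemann surface receiving a nonconstant map from $\CC$ has genus $0$ or $1$. For every $\varepsilon>0$, the proximity functions of finitely many distinct points sum to at most $(2/e+\varepsilon)T_L(r)$, where $L$ is any line bundle of degree $e>0$.

\item \textbf{Second Main Theorem on a surface} \cite[Theorem~1.1]{GHX}. Let $Y$ be a smooth complex projective surface, $D$ a reduced divisor with simple normal crossings, and $L$ an ample line bundle. Every Zariski dense entire curve in $Y$ satisfies
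\[
T_{K_Y+D}(r)\le\overline N_D(r)+o(T_L(r)),
\]
where $\overline N_D$ counts the preimages of $D$ without multiplicity. We use only the consequence $m_D(r)\le-T_{K_Y}(r)+o(T_L(r))$.

\item \textbf{Klein's theorem} \cite[Ch.~II, Exercise~6.5]{Hartshorne}. The homogeneous coordinate ring of a smooth complex quadric of dimension at least three is factorial.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Bishop}
E. Bishop: \emph{Differentiable manifolds in complex Euclidean space}. Duke Math. J. \textbf{32}, 1--21 (1965)

\bibitem{BW}
C. Bisi, J. Winkelmann: \emph{On a quaternionic Picard theorem}. Proc. Amer. Math. Soc., Ser. B \textbf{7}, 106--117 (2020)

\bibitem{CZ}
P. Corvaja, U. Zannier: \emph{On a general Thue's equation}. Amer. J. Math. \textbf{126}, 1033--1055 (2004)

\bibitem{ES}
A. Eremenko, M. Sodin: \emph{The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory}. St. Petersburg Math. J. \textbf{3}, 109--136 (1992)

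\bibitem{EF}
J.-H. Evertse, R. Ferretti: \emph{Diophantine inequalities on projective varieties}. Int. Math. Res. Not. \textbf{2002}, no.~25, 1295--1330

\bibitem{GSS}
G. Gentili, S. Salamon, C. Stoppato: \emph{Twistor transforms of quaternionic functions and orthogonal complex structures}. J. Eur. Math. Soc. \textbf{16}, 2323--2353 (2014)

\bibitem{GHX}
B. Guo, L. Hou, S.-Y. Xie: \emph{A sharp second main theorem for entire curves on surfaces}. Preprint, arXiv:2612.40979

\bibitem{Hartshorne}
R. Hartshorne: \emph{Algebraic Geometry}. Graduate Texts in Mathematics, vol.~52. Springer, New York (1977)

\bibitem{HL}
P.-C. Hu, Y. Luan: \emph{Quaternionic value distribution theory and logarithmic derivatives}. Preprint, arXiv:2612.00993

\bibitem{Nochka}
E.I. Nochka: \emph{On the theory of meromorphic functions}. Soviet Math. Dokl. \textbf{27}, 377--381 (1983)

\bibitem{NW}
J. Noguchi, J. Winkelmann: \emph{Nevanlinna Theory in Several Complex Variables and Diophantine Approximation}. Grundlehren der mathematischen Wissenschaften, vol.~350. Springer, Tokyo (2014)

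\bibitem{RZ}
G. Ren, X. Zhao: \emph{The four-point Picard theorem for quaternionic slice regular functions}. Preprint, arXiv:2606.08651

\bibitem{Ru97}
M. Ru: \emph{On a general form of the second main theorem}. Trans. Amer. Math. Soc. \textbf{349}, 5093--5105 (1997)

\bibitem{Ru09}
M. Ru: \emph{Holomorphic curves into algebraic varieties}. Ann. of Math. (2) \textbf{169}, 255--267 (2009)

\bibitem{Vojta}
P. Vojta: \emph{On Cartan's theorem and Cartan's conjecture}. Amer. J. Math. \textbf{119}, 1--17 (1997)

\bibitem{BP}
\emph{A sharp quaternionic big Picard theorem at real singularities}. Preprint, arXiv:2612.33363

\end{thebibliography}
\end{document}
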